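# Exact cosmographic reconstruction of the curved Kaniadakis universe and its uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameters of Kaniadakis horizon-entropy cosmology have been expressed through the deceleration, jerk and snap $\{q,j,s\}$, but only to lowest order in the Kaniadakis parameter $K$ and without a proof that the curved reconstruction has a unique solution. We solve this inverse problem for accelerating dust universes to all orders in $K$, with arbitrary curvature and cosmological constant $\Lambda$. A model requires $j+q>0$. For $j+3q\le0$ there is exactly one model if $s+qj+2(q+j)\le0$, and none otherwise. For $j+3q>0$ two models can share $\{q,j,s\}$, and the lerk always separates them. We obtain the corresponding classification for luminosity distances, and a sharp uniqueness threshold for a class of entropies that includes the Barrow and Tsallis forms. Every accelerating pair $\{q,j\}$ with $j+q>0$ is realised by exactly one Kaniadakis model with $\Lambda=0$.

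---

The gravitational field equations can be read as a thermodynamic identity on a horizon [1,2], so a change in the horizon entropy changes the Friedmann equations. For Kaniadakis entropy [3], the exact equations were derived by Lymperis, Basilakos and Saridakis [4], and their lowest-order form by Sheykhi [5]. Hernández-Almada et al. [6] integrated the flat equations implicitly and fitted the lowest-order form to data.

Salehi [7] proposed reconstructing the parameters directly from cosmographic quantities (see also [8]). He gave closed formulas in $\{q,j\}$ for a flat universe, and a system of equations in $\{q,j,s\}$ for a curved one. The idea of eliminating parameters by differentiation goes back to Harrison [9] and Dunajski and Gibbons [10]. It has recently been applied to flat Barrow–Tsallis dark energy [11]. Other work computes cosmographic parameters from a given entropy [12], or fits the different, holographic, Kaniadakis model with curvature [13].

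The reconstruction of [7] leaves three problems open. First, it assumes $KS_{BH}\ll1$, whereas acceleration without $\Lambda$ needs $KS_{BH}\sim1$. Second, the curved system is nonlinear and could have several solutions or none. Third, distances measure the jerk only in combination with curvature [14]. We settle these problems for $q\le0$. To our knowledge, Results 1–4 below are new.

Sections I and II introduce the entropies and the field equations. Section III derives the exact reconstruction. Section IV counts its solutions and treats the case $\Lambda=0$, and Section V concludes. We set $c=\hbar=k_B=1$.

## I. Kaniadakis entropy and related horizon entropies

For an apparent horizon of radius $r_a$, the Bekenstein–Hawking entropy is $S_{BH}=\pi r_a^2/G$. Its Kaniadakis deformation is

$$S_K=\frac{\sinh(KS_{BH})}{K},\qquad y\equiv|K|S_{BH}. \tag{1}$$

For any increasing entropy $S(S_{BH})$, define

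$$\Gamma=\frac{dS}{dS_{BH}},\qquad \phi=\frac{d\ln\Gamma}{d\ln S_{BH}},\qquad \Psi=\frac{d\phi}{d\ln S_{BH}}. \tag{2}$$

We call a one-parameter family of entropies *regular* if it has three properties:

1. Its members are labelled by the value $\phi\in[0,\phi_{\max})$ that they give to a horizon of any fixed size.
2. $\Psi=\phi\,n(\phi)$ for a single nonnegative, nonincreasing $C^1$ function $n$. We write $n_0=n(0)$.
3. If $\phi_{\max}$ is finite, then $n\to0$ as $\phi\to\phi_{\max}$.

Direct differentiation gives the following examples.

| Entropy | $n$ | $n_0$ | $\phi_{\max}$ |
|---|---|---|---|
| Kaniadakis | $1+2y/\sinh2y$ | $2$ | $\infty$ |
| $S_{BH}+bS_{BH}^{1+p}$, $b\ge0$, fixed $p>0$ | $p-\phi$ | $p$ | $p$ |
| $(e^{bS_{BH}}-1)/b$, $b\ge0$ | $1$ | $1$ | $\infty$ |
| Barrow or Tsallis, $S_{BH}^{1+\phi}$ | $0$ | $0$ | any |

The truncated entropy of [5,7] is the second row with $p=2$. With subscripts denoting derivatives, every regular family satisfies

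$$\Psi_\phi\le n\le n_0,\qquad \Psi-\phi\Psi_\phi=-\phi^2n_\phi\ge0. \tag{3}$$

For Kaniadakis entropy, $\Gamma=\cosh y$ and

$$\phi=y\tanh y,\qquad \Psi=\phi-\phi^2+y^2,\qquad \Psi_\phi=1+\frac{2m}{1+m}(1-\phi), \tag{4}$$

where $m=2y/\sinh2y$ decreases with $y$. On $0\le\phi\le1$ the last term is a product of nonnegative decreasing functions, so

$$\Psi_\phi\ge1,\qquad \Psi_{\phi\phi}\le0\qquad(0\le\phi\le1). \tag{5}$$

## II. Modified Friedmann equations

Let $X=r_a^{-2}=H^2+k/a^2$, and let the universe contain dust with $\rho_m\propto a^{-3}$. The first law on the apparent horizon gives [2,4,15]

$$\Gamma\left(\dot H-\frac{k}{a^2}\right)=-4\pi G\rho_m, \tag{6}$$

or equivalently $\Gamma\,dX=(8\pi G/3)\,d\rho_m$. For Kaniadakis entropy this integrates to [4]

$$X(\cosh y-y\,\mathrm{shi}\,y)=\frac{8\pi G}{3}\rho_m+\frac{\Lambda}{3},\qquad \mathrm{shi}\,y=\int_0^y\frac{\sinh v}{v}\,dv. \tag{7}$$

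We use the parameters

$$\Omega_m=\frac{8\pi G\rho_m}{3H^2},\quad \Omega_\Lambda=\frac{\Lambda}{3H^2},\quad \Omega_k=\frac{k}{a^2H^2},\quad \beta=\frac{\pi|K|}{GH^2}.$$

As in [7], $\Omega_k>0$ means a closed universe.

A *model* is a solution near the epoch of observation with $H,X,\rho_m>0$. Both $k$ and $\Lambda$ may have either sign. Since $H$ only sets the time scale, Kaniadakis models are counted by $(\Omega_m,\Omega_\Lambda,\Omega_k,\beta)$. We do not impose $|K|<1$, which today means only $\beta\lesssim10^{122}$.

## III. Exact relations between the model and the cosmographic parameters

The quantities $-q,j,s,l$ are $(aH^i)^{-1}d^ia/dt^i$ for $i=2,3,4,5$. With a prime denoting $d/d\ln a$,

$$q'=q+2q^2-j,\quad j'=s+(2+3q)j,\quad s'=l+(3+4q)s,\quad \Omega_k'=2q\Omega_k.$$

We replace the snap $s$ and the lerk $l$ by

$$I=s+qj+2(q+j),\qquad L=l-j^2+3(1+q)(s+qj)-2(q+j). \tag{8}$$

The equation $I=0$ is the known constraint for $\Lambda$CDM with curvature [10]. We also define

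$$A=1+\Omega_k,\quad B=A+q,\quad C=j-A,\quad u=\frac BA,\quad r=\frac CB. \tag{9}$$

Then $X=H^2A$ and $\dot H-k/a^2=-H^2B$, so every model has $A,B>0$.

Let $\mathcal Df=H^{-2}(H^2f)'=f'-2(1+q)f$. Substitution gives the kinematic identities

$$\mathcal DA=-2B,\quad \mathcal DB=-3B-C,\quad \mathcal DC=I-2C,\quad \mathcal DI=L, \tag{10}$$

and hence

$$u'=u(2u-3-r),\qquad Br'=I+C(1+r),\qquad (\ln S_{BH})'=2u. \tag{11}$$

Equation (6) says that $\Gamma H^2B\propto a^{-3}$. Its logarithmic derivative is

$$r=2u\phi,\qquad\text{that is,}\qquad \phi=\frac{AC}{2B^2}. \tag{12}$$

Differentiating again, with $\phi'=2u\Psi$ and (11), gives

$$I=2C\big[(1+n)u-2-r\big]=-4C+\frac{2BC}{A}-\frac{2C^2}{B}+\frac{4B^3}{A^2}\Psi(\phi). \tag{13}$$

For Kaniadakis entropy, Eqs. (6), (7) and (12) give the reconstruction to all orders in $K$:

$$\boxed{\begin{aligned}
y\tanh y&=\frac{(1+\Omega_k)(j-1-\Omega_k)}{2(1+q+\Omega_k)^2}, & \beta&=Ay,\\
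\Omega_m&=\tfrac23B\cosh y, & \Omega_\Lambda&=A(\cosh y-y\,\mathrm{shi}\,y)-\Omega_m .
\end{aligned}} \tag{14}$$

The first equation has one root $y\ge0$ if $C\ge0$, and none if $C<0$.

Conversely, take any $A$ with $A,B>0$ and $C\ge0$, and define the parameters by (14). The left side of (7) has derivative $\cosh y>0$ with respect to $X$. It therefore determines $H(a)$ near the chosen epoch. By (6) and (12), this solution has the prescribed $q$ and $j$.

The same argument works for any regular family, provided $\phi<\phi_{\max}$: Eq. (12) selects the entropy and Eq. (6) selects $\rho_m$. Thus **the models with given $q,j$ correspond one-to-one to the admissible values of $A$.**

We also need the lerk for Kaniadakis entropy. By (4), Eq. (13) reads

$$I=C(4u-4-3r)+T,\qquad T=4B^3y^2/A^2.$$

Equations (10) and (11) give $\mathcal DT=(8u-9-3r)T$, so

$$L=(I-2C)(4u-4-3r)+4Cu(2u-3-r)-3r[I+C(1+r)]+(8u-9-3r)T.$$

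Eliminate $T$ and put $\epsilon=1-u=-q/A$. All dependence on $y$ disappears:

$$L=-(1+12\epsilon+9r)\,I-4C\big[1+6\epsilon^2+(1+8\epsilon)r+3r^2\big]. \tag{15}$$

## IV. Existence and uniqueness of the reconstruction

Throughout this section $q\le0$, unless stated otherwise.

### A. Expansion data and distance data

In terms of (8), the expansion rate $E=H/H_0$ satisfies

$$E^2=1+2(1+q)z+(1+2q+j)z^2+\frac{2q+2j-I}{3}z^3+\frac{I+L}{12}z^4+O(z^5). \tag{16}$$

We call $\{q,j,s,l\}$ the *expansion data*.

The distance $D=H_0d_L/(1+z)$ obeys $E^2D_z^2=1-\Omega_kD^2$, the relation used for curvature tests in [16]. An observer who assumes flatness infers $\hat E=1/D_z$, and

$$\hat E^2=E^2+\Omega_kh^2,\qquad h=D\hat E.$$

Define $\hat j,\hat I,\hat L$ by expanding $\hat E^2$ as in (16); the parameter $q$ is unchanged. These *distance data* are equivalent to the Taylor coefficients of $H_0d_L$, with $q,\hat j,\hat I,\hat L$ entering at orders $z^2,z^3,z^4,z^5$.

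Solving $h_z=1+h\hat E_z/\hat E$ with $h(0)=0$ gives

$$h^2=z^2+(1+q)z^3+\Big[\tfrac23(\hat j-q^2)-\tfrac1{12}(1+q)^2\Big]z^4+O(z^5).$$

Comparing coefficients,

$$\hat j=j+\Omega_k,\quad \hat I=I-(1+3q)\Omega_k,\quad \hat L=L+(8\hat j+q-9q^2)\Omega_k. \tag{17}$$

The first two relations agree with the series of [14]. Since $C=\hat j-1-2\Omega_k$, the measurable combination

$$I_d\equiv\hat I+\tfrac12(1+3q)(\hat j-1)=I+\tfrac12(1+3q)C \tag{18}$$

vanishes for $\Lambda$CDM with any curvature.

The two kinds of data can be treated together with the following notation.

| Data | Held fixed | $F$ | $\mu$ | $A_*$ | $w$ |
|---|---|---|---|---|---|
| Expansion | $q,j$ | $I$ | $1$ | $j$ | $2$ |
| Distance | $q,\hat j$ | $I_d$ | $2$ | $(1+\hat j)/2$ | $(7-3q)/4$ |

In both cases $C=\mu(A_*-A)$ and $w\ge7/4$. Models exist only if $A_*>-q$, which we now assume. For $-q<A\le A_*$ we have $0<u\le u_*\equiv1+q/A_*\le1$, and

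$$A\frac{du}{dA}=1-u\ge0,\qquad A\frac{d\phi}{dA}=-\frac{(2-u)\phi}{u}-\frac{\mu}{2u^2}<0. \tag{19}$$

Thus $\phi$ falls from $\infty$ to $0$ across this range. The admissible $A$, those with $\phi<\phi_{\max}$, form an interval with upper endpoint $A_*$. At that endpoint $C=\phi=F=0$. The inverse problem is to solve $F(A)=F_{\rm obs}$ on this interval.

### B. A sharp threshold for every regular entropy

Regard the last expression in (13) as a function of independent $A,B,C$. Using $C/A=2u^2\phi$, we find

$$\partial_CI=-4+2u(1+\Psi_\phi)-8u\phi,\qquad (\partial_A+\partial_B)I=2u^2U,$$

where

$$U=2(1-u)(\phi+\Psi)+4\phi^2+2(2-u)(\Psi-\phi\Psi_\phi).$$

Along the admissible interval $dB=dA$ and $dC=-\mu\,dA$. Including the extra term of (18) when $\mu=2$,

$$P\equiv\frac{1}{2\mu}\frac{dF}{dA}=w-(1+\Psi_\phi)u+4u\phi+\frac{u^2}{\mu}U. \tag{20}$$

By (3), every term of $U$ is nonnegative, and therefore

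$$P\ge w-(1+n)u+4u\phi,\qquad P(A_*)=w-(1+n_0)u_*. \tag{21}$$

**Result 1.** *For a regular family, the map $A\mapsto F$ is one-to-one if and only if*

$$(1+n_0)u_*\le w. \tag{22}$$

*For expansion data this reads $(n_0-1)j+(n_0+1)q\le0$. When (22) holds, every model has $F\le0$. When it holds strictly, any two models with the same fixed data satisfy*

$$|\Delta\Omega_k|\le\frac{|\Delta F|}{2\mu\,[w-(1+n_0)u_*]}, \tag{23}$$

*and the constant cannot be improved.*

*Proof.* Under (22), Eq. (21) gives $P\ge P(A_*)+4u\phi>0$ for $A<A_*$. So $F$ increases strictly to $F(A_*)=0$. The mean value theorem gives (23), and the limit $A\to A_*$ shows that it is optimal.

If (22) fails, then $P(A_*)<0$. Near the lower endpoint, either $\phi\to\infty$, or $n\to0$ with $w>1\ge u$. In both cases (21) gives $P>0$ there. The continuous function $F$ is then not monotone, so it is not one-to-one. ∎

In particular, the reconstruction is always unique for the Barrow, Tsallis and exponential entropies of the table, which have $n_0\le1$.

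### C. The number of Kaniadakis models

For $n_0=2$, condition (22) becomes $\Theta\le0$, where

$$\Theta=\begin{cases}j+3q,&\text{expansion data},\\ (5+3q)(1+\hat j)+24q,&\text{distance data}.\end{cases} \tag{24}$$

**Result 2.** *Consider the exact Kaniadakis equations with $q\le0$. There is no model if $A_*+q\le0$. Otherwise:*

*(a) If $\Theta\le0$, there is exactly one model when $F\le0$ and none when $F>0$. It has $K=0$ exactly when $F=0$.*

*(b) If $\Theta>0$, the function $P(A)$ has exactly one zero $A_c$, and $F_c=F(A_c)>0$. The number of models is*

| $F<0$ | $0\le F<F_c$ | $F=F_c$ | $F>F_c$ |
|---|---|---|---|
| 1 | 2 | 1 | 0 |

*Proof.* As $A\downarrow-q$, $C$ tends to a positive limit and $r\to\infty$, while $n$ and $u$ stay bounded. By (13) and (18), $F\to-\infty$. Together with Result 1, this proves (a).

For (b), the proof of Result 1 shows that $P$ is positive near the lower endpoint and negative at $A_*$. We show that it decreases through every zero.

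Regard

$$V=\frac Pu=\frac wu-1-\Psi_\phi+4\phi+\frac{uU}{\mu}$$

as a function of independent $u$ and $\phi$. At a zero, (21) gives $4\phi\le3-w/u<3$, so (5) applies. Hence

$$U_\phi=2(1-u)(1+\Psi_\phi)+8\phi-2(2-u)\phi\Psi_{\phi\phi}\ge0,$$

and $V_\phi=4-\Psi_{\phi\phi}+uU_\phi/\mu\ge4$.

Next, $U_u=-2(\phi+\Psi)-2(\Psi-\phi\Psi_\phi)\le0$. At a zero we also have $uU/\mu\le3-w/u$. Therefore

$$V_u\le-\frac{w}{u^2}+\frac U\mu\le\frac{3u-2w}{u^2}<0,$$

because $u\le1$ and $w\ge7/4$. By (19), $dV/dA<0$ at every zero, so there is exactly one.

Thus $F$ rises strictly from $-\infty$ to $F_c$ and then falls strictly to $0$, which gives the table. ∎

The ambiguity in (b) can be written down explicitly. For $0<\sinh^2y\le1/2$, take the flat Kaniadakis model with

$$1+q=\Big(1+\frac{y}{\sinh2y}-y\tanh y\Big)^{-1},\qquad j=1+2(1+q)^2y\tanh y. \tag{25}$$

It has $q\le0$, and $I=0$ by (13). It therefore shares $\{H,q,j,s\}$ with the closed $\Lambda$CDM model having $\Omega_k=j-1$.

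The concordance model lies in regime (a). For $j=\hat j=1$, both conditions $\Theta\le0$ reduce to $q\le-1/3$, which for flat $\Lambda$CDM means $\Omega_m\le4/9$. At $q=-0.55$ and $j=1$, Eq. (23) gives $|\Delta\Omega_k|\le|\Delta s|/1.3$.

The inequality $I\le0$ also corrects the two curved examples of [7]:

| $(q,j,s)$ | $j+3q$ | $I$ |
|---|---|---|
| $(-0.53,\ 1.01,\ -0.39)$ | $-0.58$ | $0.035$ |
| $(-0.66,\ 1.23,\ 0.394)$ | $-0.75$ | $0.722$ |

By Result 1, no Kaniadakis model, exact or truncated, has either set of central values. The snap relation printed in [7] should be replaced by (13). For the Einstein–de Sitter universe it gives $s=-53/6$ instead of $-7/2$.

The restriction $q\le0$ matters. At $q=0$, as $A$ increases, $I(A)$ is first negative, then positive, and finally zero. For small $q>0$ the first two signs persist by continuity, but (13) now gives $I\to+\infty$ as $A\to0$. Small positive values of $I$ are then attained at least three times.

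### D. The lerk removes the ambiguity

**Result 3.** *For $q\le0$, at most one Kaniadakis model has given $\{q,j,s,l\}$. If also $\hat j\ge0$, at most one has a given series for $H_0d_L$ through order $z^5$.*

*Proof.* By Result 2, two distinct models can share the lower-order data only if $F\ge0$ and $\Theta>0$.

For expansion data, both models satisfy (15) with the same $q,j$ and the same $I\ge0$. As $A$ increases, the nonnegative quantities $\epsilon$, $r$ and $C$ do not increase, and $C$ decreases strictly. The right side of (15) is therefore strictly increasing in $A$. The two models have different $L$, and hence different $l$.

For distance data, put

$$\gamma=\frac{1+3q}{8}\le\frac18,\qquad \delta=\hat j+\frac{q(1-9q)}{8}.$$

Substitute $I=I_d-4\gamma C$ and $\Omega_k=(\hat j-1-C)/2$ into (15) and (17). Up to a term fixed by $q$ and $\hat j$,

$$\hat L=-(1+12\epsilon+9r)I_d-4CZ,\qquad Z=Z_0+Z_1r+3r^2,$$

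where

$$Z_0=1+6\epsilon^2-\gamma(1+12\epsilon)+\delta\ge\tfrac{25}{32}+\delta,\qquad Z_1=1+8\epsilon-9\gamma\ge-\tfrac18.$$

The term containing $I_d\ge0$ is nondecreasing in $A$. For the other term, use

$$C\epsilon_A=-ru\epsilon,\qquad Cr_A=-r(2+r),\qquad u\epsilon\le\tfrac14,\qquad Z_\epsilon=12\epsilon-12\gamma+8r\ge-\tfrac32.$$

These give

$$-\frac{d(CZ)}{dA}=2Z+ru\epsilon Z_\epsilon+r(2+r)Z_r\ge2Z_0-\tfrac78r+17r^2>2Z_0-\tfrac1{80}.$$

Finally, $\Theta>0$ implies $|q|<5/3$ and

$$1+\hat j>\frac{24|q|}{5-3|q|}\ge\tfrac{24}{5}|q|+\tfrac{72}{25}q^2.$$

It follows that $|q|(1+9|q|)/8\le\frac{25}{64}(1+\hat j)$. For $\hat j\ge0$ this gives $\delta\ge-25/64$, and so $Z_0\ge25/64$. Hence $\hat L$ is strictly increasing in $A$, and the two models differ at order $z^5$. ∎

### E. The case $\Lambda=0$

**Result 4.** *For either kind of data, with $q\le0$ and $A_*+q>0$, exactly one admissible value $A_\Lambda$ gives $\Lambda=0$. The sign of $\Lambda$ is that of $A-A_\Lambda$. If $\Theta\le0$, it is also the sign of $F-F(A_\Lambda)$.*

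*Proof.* By (14), $\Omega_\Lambda=AN\cosh y$, where

$$N=1-\tfrac23u-g(y),\qquad g(y)=\frac{y\,\mathrm{shi}\,y}{\cosh y}.$$

At $A_*$ we have $y=0$, so $N>0$. The function $y^{-1}\cosh y-\mathrm{shi}\,y$ has derivative $-y^{-2}\cosh y$ and tends to $-\infty$. Hence $g>1$ for large $y$, and $N<0$ near the lower endpoint.

At a zero of $N$ we have $0<g=1-2u/3<1$, and so $yg_y=g+\phi(1-g)\ge g$. Using (19), $d\phi/d\ln y=n\phi$ and $n\le2$,

$$A\frac{dN}{dA}\ge-\frac23(1-u)+\Big(1-\frac23u\Big)\frac{2-u}{2u}=\frac{6u^2-11u+6}{6u}>0.$$

So $N$ has exactly one zero, where it changes from negative to positive. The last statement follows from Result 1. ∎

Once curvature is free, $\{q,j\}$ therefore cannot distinguish acceleration without $\Lambda$ from acceleration with it. The first test is the snap, which $\Lambda=0$ predicts uniquely.

If flatness is imposed as well, the models with $\Lambda=0$ lie on the curve

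$$q=\tfrac12-\tfrac32g(y),\qquad j=1+2(1+q)^2y\tanh y. \tag{26}$$

This is the exact form of the cubic $j=\frac53-2q^2-\frac43q^3$ of [7].

The difference is significant. For the flat example $q=-0.708$, $j=1.137$ of [6,7], Eq. (14) gives $y\tanh y\simeq0.803$, and the parameters are as follows.

| | $\beta$ | $\Omega_m$ | $\Omega_\Lambda$ |
|---|---|---|---|
| Truncated [7] | 1.16 | 0.325 | 0.003 |
| Exact, Eq. (14) | 1.035 | 0.309 | 0.139 |

At this $q$, the exact flat theory needs $j\simeq1.157$ for $\Lambda=0$. The input pair was itself obtained in [6] by fitting the truncated model with $\Lambda=0$. The near-vanishing of $\Omega_\Lambda$ in [7] thus returns the assumption of that fit, and our value $0.139$ measures the truncation error. Neither number is observational evidence about $\Lambda$.

## V. Conclusion

We have solved the cosmographic inverse problem for the accelerating Kaniadakis dust universe, with curvature and without expanding in $K$.

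- Equations (13) and (14) reduce the reconstruction to one scalar equation for $\Omega_k$.
- For $-q<j\le-3q$, that equation is solvable exactly when $s\le-qj-2(q+j)$, and the solution is unique. A violation excludes the model for every $K$, $\Lambda$ and curvature.
- For $j+3q>0$ there are at most two solutions, and the lerk selects between them.
- Luminosity distances obey the same classification, with the threshold (24). For $\hat j\ge0$, their fifth-order coefficient removes any ambiguity.
- The sharp threshold (22) holds for every regular entropy and depends on the entropy only through $n_0$.
- Every admissible accelerating pair $\{q,j\}$ has exactly one realisation with $\Lambda=0$.

These statements concern the background with dust and exactly known cosmographic parameters. Radiation, perturbations and the full count for $q>0$ are not treated.

## Data availability statement

No data were generated or fitted. The numerical values are direct evaluations of the displayed formulas at parameter values stated in the text.
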